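# A short proof that interlinked-cycle index codes are optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thapa, Ong and Johnson proved that an ICC digraph with $n$ vertices and $k$ main paths has an optimal index code of length $n-k+1$, for every message length and among all codes, linear or not. We prove this in two short paragraphs, directly from the definition of an index code. The key observation is that the kernel of their code is a single parity-check code with repeated coordinates. The same method gives a one-formula code for every general interlinked-cycle structure, including those with outer cycles.

## 1. The theorem

Let $D$ be a finite loopless digraph with vertex set $V$, where $|V|=n$, and write $N^+(v)$ for the set of out-neighbours of $v$. Messages lie in a finite abelian group $A$ of order $q\ge2$. The case $A=\mathbb F_2^t$ gives $t$-bit messages.

An *encoder* is any function $F$ on $A^V$. It is *valid* if, for every vertex $v$, the message $x_v$ is determined by $F(x)$ and $(x_w)_{w\in N^+(v)}$. The optimal rate $\beta_t(D)$ is the least value of $p/t$ over valid encoders $(\mathbb F_2^t)^V\to\{0,1\}^p$, and $\beta(D)=\inf_t\beta_t(D)$.

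For $k\ge1$, a **$k$-ICC digraph** [1] is built from vertex-disjoint directed paths of two kinds:

- nonempty paths $P_1,\dots,P_k$, whose last vertices $r_1,\dots,r_k$ we call *roots*;
- a possibly empty path $P_{ij}$ for each ordered pair $i\ne j$.

For each $i\neq j$, add an arc from $r_i$ to the first vertex of $P_{ij}$, and an arc from the last vertex of $P_{ij}$ to some vertex of $P_j$. If $P_{ij}$ is empty, add instead one arc from $r_i$ to some vertex of $P_j$. There are no other arcs. (In [1], the first vertex of each $P_j$ must also have an incoming arc. A footnote there says that this can be dropped, and we do not assume it.)

Each non-root $v$ has exactly one out-neighbour, which we call $v^+$. The **ICC code** consists of the $n-k+1$ symbols

$$
W(x)=\Big((x_v-x_{v^+})_{v\text{ not a root}},\ \ x_{r_1}+\dots+x_{r_k}\Big).
$$

For $A=\mathbb F_2^t$, this is exactly the code in equations (2)–(5) of [1].

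**Theorem 1** ([1, Section III-B, Theorem 3 and Corollary 1], for $A=\mathbb F_2^t$). *On every $k$-ICC digraph $D$, the code $W$ is valid, and every valid encoder takes at least $q^{n-k+1}$ values. In particular, $W$ is optimal and*

$$\beta_t(D)=\beta(D)=n-k+1\qquad\text{for all }t\ge1.$$

## 2. Earlier proofs and what is new

**The original proof** [1] builds a decoder for each root through five XOR identities, treating empty and nonempty paths $P_{ij}$ separately. For optimality, it analyses the cycles of $D$ to find a maximum acyclic induced subgraph (MAIS). It then applies the MAIS lower bound of Bar-Yossef, Birk, Jayram and Kol [4].

**The simplest earlier proof that I know** is the same authors' later argument for general interlinked-cycle structures [2, 3]. For each root it takes a tree whose leaves are the other roots. It sums the code symbols over that tree and checks, by vertex type and depth, which messages cancel. This uses a proposition comparing out-neighbourhoods in the trees and in $D$, which is immediate for ICC digraphs but takes an appendix in general. Optimality follows by deleting $k-1$ roots and applying the MAIS bound.

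Agarwal and Mazumdar [5] extend this tree method. The arc-contraction lemma of Byrne and Calderini [6, Lemma IV.1] gives another route to the value $n-k+1$, but it concerns only scalar linear codes.

**What is new here is the proof.** We replace the $k$ overlapping trees leading *out of* the roots by one partition of $V$ into blocks leading *into* the roots. Two inputs with the same ICC codeword differ by a constant on each block, and these constants sum to zero. This settles all receivers at once. The same partition gives the lower bound.

| Proof | Validity | Optimality | Outside theorem used |
|---|---|---|---|
| [1] | five XOR identities and a case split | cycle lemma and exact MAIS | MAIS bound |
| [2, 3] | a tree and a cancellation count for each root | acyclicity after deleting $k-1$ roots | MAIS bound |
| Here | a zero sum cannot have exactly one nonzero term | pigeonhole principle | none |

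The general tools are standard. Criterion $(*)$ below is the confusion-graph form of validity [4, 7]. Looking at the kernel of an index code is the viewpoint of the duality with storage codes [8, 9]. Our pigeonhole step is the counting idea behind the MAIS bound, applied directly to the blocks.

## 3. Proof of Theorem 1

Call a set $S\subseteq V$ *sinkless* if every vertex of $S$ has an out-neighbour in $S$. The empty set is sinkless. Write $\operatorname{supp}z=\{v:z_v\ne0\}$.

Receiver $v$ fails to decode exactly when two inputs with the same codeword agree on $N^+(v)$ but differ at $v$. So the definition of validity reads:

$$
F\text{ is valid}\iff \operatorname{supp}(x-y)\text{ is sinkless whenever }F(x)=F(y).\tag{$*$}
$$

Partition $V$ into the $k$ *blocks*

$$B_j=V(P_j)\cup\bigcup_{i\ne j}V(P_{ij}).$$

Since $P_{ij}$ leads from $r_i$ into $P_j$, and $P_j$ ends at $r_j$, we have two facts.

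**(a)** From any $v\in B_j$, the walk $v,v^+,v^{++},\dots$ reaches $r_j$ without leaving $B_j$.

**(b)** The root $r_i$ has an out-neighbour in $B_j$ if and only if $j\ne i$.

**Validity.** Suppose $W(x)=W(y)$, and put $z=x-y$. Then $z_v=z_{v^+}$ for every non-root $v$, so $z$ is constant on each block by (a). The $k$ constants sum to zero, so it cannot happen that exactly one is nonzero. Hence $\operatorname{supp}z$ is empty or is a union of at least two blocks. Such a union is sinkless, because a non-root has an out-neighbour in its own block and a root has one in every other block. By $(*)$, $W$ is valid.

**Optimality.** Exactly $q^{n-k+1}$ inputs vanish at $r_2,\dots,r_k$. If a valid encoder takes fewer values than this, then two of these inputs, $x\neq y$, share a codeword. By $(*)$, the nonempty set $S=\operatorname{supp}(x-y)$ is sinkless. So $S$ contains $v^+$ whenever it contains a non-root $v$, and by (a) it contains the root of every block that it meets. Since $S$ avoids $r_2,\dots,r_k$, we get $r_1\in S\subseteq B_1$. By (b), $r_1$ then has no out-neighbour in $S$, a contradiction. $\blacksquare$

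## 4. Consequences

The other general statements about the scheme in [1] follow at once.

**Encoding and decoding.** Computing $W$ takes $(n-k)+(k-1)=n-1$ additions or subtractions in $A$. By (a), the broadcast differences let anyone who knows one message of a block compute all messages of that block. A non-root therefore learns its own message. By (b), a root learns the messages of all the other roots, and it subtracts them from the last symbol.

**Covers** [1, Theorem 1]. Suppose an $n$-vertex digraph contains vertex-disjoint ICC subgraphs with parameters $k_1,\dots,k_m$. Use $W$ on each of them and send the remaining messages uncoded. Receivers can ignore extra side information, so this is a valid code of length $n-\sum_i(k_i-1)$.

**Cliques and cycles** [1, Theorem 2]. A clique is the case in which every block is a single vertex, and then $W$ is the sum of all messages. A cycle is the case $k=2$ obtained by cutting it into two paths $P_1,P_2$. For a cycle and $A=\mathbb F_2^t$, we have $W(x)=W(y)$ exactly when $x-y$ is constant. The usual cycle code $(x_1+x_2,\dots,x_{n-1}+x_n)$ has the same property, so the two codes determine each other.

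## 5. General interlinked-cycle structures

This section is not needed for Theorem 1. It shows that the method also replaces the tree argument in the wider setting for which that argument was designed.

Let $I\subseteq V$ be a set of $k\ge1$ *inner* vertices. An *$I$-path* is a directed path between two distinct inner vertices that contains no other inner vertex. The interlinked-cycle structures of [2, 3] satisfy the following conditions, which are all that we use:

1. No directed cycle contains exactly one inner vertex.
2. For distinct $i,j\in I$, there is exactly one $I$-path from $i$ to $j$.
3. Every non-inner vertex lies on an $I$-path.

An *outer cycle* is a directed cycle with no inner vertex. The corrected version of [3] excludes outer cycles. Bharadwaj and Rajan [10] allow them and give a code of length $n-k+1$ in characteristic two. Their construction has five cases, based on grouping the outer cycles and on the parity of the number of cycles in each group. One formula suffices, over any $A$.

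For $v\in V$, let $R(v)$ be the set of $j\in I$ that can be reached from $v$ by a path whose only inner vertex is $j$. In particular, $R(i)=\{i\}$ for $i\in I$. For $J\subseteq I$, write $x(J)=\sum_{j\in J}x_j$. Define

$$
W'(x)=\Big(\big(x_v-x(R(v))\big)_{v\notin I},\ \ x(I)\Big).
$$

**Theorem 2.** *Under conditions 1–3, the code $W'$, of length $n-k+1$, is valid. If there is no outer cycle, then every valid encoder takes at least $q^{n-k+1}$ values.*

**Proof.** Suppose $W'(x)=W'(y)$, and put $z=x-y$. Then $z(I)=0$, and $z_v=z(R(v))$ for every $v\in V$. By $(*)$, we must show that $z_v=0$ whenever $z$ vanishes on $N^+(v)$. In each of the following cases we obtain an identity that implies this.

*The vertex $v$ is inner.* By condition 1, no set $R(w)$ with $w\in N^+(v)$ contains $v$. An inner vertex $j\ne v$ lies in such a set $R(w)$ exactly when the $I$-path from $v$ to $j$ starts with $v\to w$. By condition 2, these sets partition $I\setminus\{v\}$. Hence $\sum_{w\in N^+(v)}z_w=-z_v$.

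*The vertex $v$ lies on an outer cycle.* Let $w$ be the next vertex on that cycle. Each of $v,w$ can be reached from the other without meeting $I$. So $R(w)=R(v)$, and $z_w=z_v$.

*The vertex $v$ is non-inner and lies on no outer cycle.* The set $R(v)$ is the union of the sets $R(w)$ with $w\in N^+(v)$. We check that this union is disjoint. By condition 3, we can fix a path $Q$ from some $i\in I$ to $v$ whose only inner vertex is $i$. Given $j\in R(w)$, follow $Q$, then the arc $v\to w$, then a path witnessing $j\in R(w)$. This walk repeats no non-inner vertex, since a repetition would put $v$ on an outer cycle. Condition 1 gives $j\ne i$, so the walk is the unique $I$-path from $i$ to $j$. Thus $j$ determines $w$, as the successor of $v$ on that path. Hence $\sum_{w\in N^+(v)}z_w=z_v$.

This proves validity. Now suppose that a valid encoder takes fewer than $q^{n-k+1}$ values. As in Section 3, setting $k-1$ inner messages to zero gives a nonempty sinkless set with at most one inner vertex. Following arcs inside this set produces a directed cycle. By condition 1, it is an outer cycle. $\blacksquare$

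When there is no outer cycle, Theorem 2 also proves that the particular code of [2, 3] is valid and optimal. That code, over $\mathbb F_2^t$, sends $x(I)$ and the symbols $d_v=x_v-\sum_{w\in N^+(v)}x_w$ for $v\notin I$. Put $c_v=x_v-x(R(v))$. The disjoint union in the last case above gives

$$d_v=c_v-\sum_{w\in N^+(v)\setminus I}c_w .$$

Since $D-I$ is acyclic, this system is triangular with unit diagonal. So their code and $W'$ determine each other.

We make no optimality claim when outer cycles are present. Vaddi and Rajan [11] disproved the conjecture that the scheme is optimal on every interlinked-cycle structure.
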